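\documentclass[english]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}
\setlist[enumerate,1]{label=(\roman*)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Fpbar}{\overline{\mathbb{F}}_p}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CG}{\mathcal{G}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\Ha}{\mathrm{Ha}}
\newcommand{\cyc}{\chi_{\mathrm{cyc}}}
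\newcommand{\Fil}{\mathrm{Fil}}
\newcommand{\Frob}{\mathrm{Frob}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\amp}{amp}

\title[Partial weight one at ramified primes]{Local-global compatibility for mod $p$ Hilbert modular forms of partial weight one at ramified primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $F$ be a totally real field and $\fp$ a prime of $F$ with residue field $\F_p$, $p$ odd, and any ramification index $e\geq 2$. Diamond and Sasaki conjecture that the irreducible Galois representation of a mod $p$ Hilbert eigenform, with weight in their minimal cone, has a crystalline lift of that weight at $\fp$. We prove this for the weights $(1,\dots,1,2,\dots,2,w)$, $2\le w\le p$, when $p$ is totally ramified in $F$ and the representation avoids one inertial type. For arbitrary $F$ and an arbitrary irreducible representation, we prove it when the entries of the weight have odd sum, or at least $1+e/(p-2)$ of them are equal to one. No Taylor--Wiles hypothesis is needed. The proof compares a Jordan block of the Hecke operator at $\fp$ with a Fredholm determinant on an \'etale $\varphi$-module.
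\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The weight part of Serre's conjecture reads off the weights of the eigenforms giving rise to a mod $p$ Galois representation from its restriction to a decomposition group at $p$. Edixhoven's version \cite{Edi92} uses the modular forms of Katz and so includes weight one. Forms of weight one need not lift to characteristic zero, and it is a genuinely mod $p$ fact that their Galois representations are unramified at $p$.

Over a totally real field $F$, the regular weights are the subject of the conjecture of Buzzard, Diamond and Jarvis \cite{BDJ10} and its extension to ramified $p$, proved under a Taylor--Wiles hypothesis (see \cite{GLS15}). The analogue of Edixhoven's version was formulated by Diamond and Sasaki, in \cite{DS23} for $p$ unramified in $F$ and in \cite{DS25} in general. An irreducible $\rho:G_F\to\GL_2(\Fpbar)$ is \emph{geometrically modular of weight} $(k,l)$ if it comes from a mod $p$ Hilbert eigenform of that weight and of level prime to $p$. For $k$ in the minimal cone, they conjecture that this happens exactly when $\rho$ has a crystalline lift of weight $(k,l)$ at each prime above $p$. The implication from modularity to crystalline lifts is a form of \emph{local-global compatibility}. It is most interesting in partial weight one, where the eigenform usually has no lift.

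For unramified $p$, Yang \cite{Yan25} compared geometric and algebraic modularity in the totally split and inert quadratic cases, with consequences in weight $(1,w)$. Kansal, Levin and Savitt \cite{KLS26} reduce local-global compatibility for $1\le k_\tau\le p+1$ to the case of regular weights, for unramified $p\ge7$; see also \cite{Wie22}. For ramified $p$ much less is known. Parallel weight one is treated in \cite{DW20,ERX17}. For quadratic fields, weight $(1,w)$ is treated in \cite{DS25}, assuming that geometric modularity implies algebraic modularity.

Outside parallel weight one, these works pass to regular weights and recover the irregular weight from the Serre weights of $\rho$. This cannot succeed at a highly ramified prime. As noted in \cite[\S1.1]{DS25}, there is then a whole hierarchy of expected minimal weights among representations with the same Serre weights. In this paper we give a method which sees that hierarchy.

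Let $p$ be odd and let $\fp\mid p$ have residue field $\F_p$ and ramification index $e\ge2$. Put $K=F_\fp$, and write $k_1,\dots,k_e$ for the components of $k$ at the embeddings of $K$. We call $k$ \emph{standard at $\fp$} if
\begin{equation}\label{eq:standard}
(k_1,\dots,k_e)=(1^r,2^s,w):=(\underbrace{1,\dots,1}_{r},\underbrace{2,\dots,2}_{s},w),\qquad 2\le w\le p .
\end{equation}
For $r=0$ these are the weights attached to the non-Steinberg Serre weights. Nothing is required of $k$ at the other primes above $p$. Our first result holds for every $F$ and $\rho$ (see Theorem~\ref{thm:main}).

\begin{thmx}\label{thmA}
Let $\rho:G_F\to\GL_2(\Fpbar)$ be irreducible and geometrically modular of weight $(k,l)$, with $k$ as in \eqref{eq:standard}. Suppose that $k_1+\dots+k_e$ is odd, or that $(r-1)(p-2)\ge e$. Then $\rho|_{G_K}$ has a crystalline lift of weight $(k,l)$.
\end{thmx}

We call $\rho$ \emph{generic} if the semisimplification of $\rho|_{I_K}$ is not a twist of $1\oplus\cyc$. This holds, for instance, whenever $\rho|_{G_K}$ is irreducible. If $\fp$ is the only prime above $p$, we can treat all standard weights.

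\begin{thmx}\label{thmB}
Let $p$ be an odd prime which is totally ramified in $F\neq\Q$, and let $\rho$ be irreducible and generic. If $\rho$ is geometrically modular of weight $(k,l)$ with $k$ standard, then $\rho|_{G_K}$ has a crystalline lift of weight $(k,l)$.
\end{thmx}

In the same setting, we deduce that the representation of an ordinary eigenform has a crystalline lift in the minimal weight of that form (Corollary~\ref{cor:ord}).

Here is the idea of the proof. Let $f$ have weight \eqref{eq:standard} and let $V_\fp$ be the partial Frobenius. The forms $f,V_\fp f,\dots,V_\fp^\nu f$ are linearly independent, and $T_\fp$ carries each $V_\fp^jf$ with $j\geq 1$ to the preceding one. So in a regular weight $k'$ containing all of them, $T_\fp$ has degree at least $\nu+1$ over the Hecke algebra $R$ away from $p$. For $\nu=1$ this is Wiese's doubling \cite{Wie14}. Over $\Q$, longer chains appear in \cite{Joc82}; see also \cite{Bao26}.

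The main new ingredient is an upper bound for that degree. We attach to the \'etale $\varphi$-module over $R$ a Fredholm determinant, in the style of Anderson \cite{And00}. It is a polynomial, it vanishes at the inverses of the crystalline Frobenius eigenvalues, and its degree is bounded in terms of the colength of a Breuil--Kisin lattice in the largest $\varphi$-stable lattice of $\rho$ (Theorem~\ref{thm:det}). A long chain therefore forces a large $\varphi$-stable lattice. The bound obtained is sharp as long as $\nu\le r$. Applied to $f$ and to one form $\Theta^if$, it gives enough to construct the lift.

For this we must lift forms of weight $k'$ to characteristic zero, and sharpness forces $k'$ to be small. The splitting model is defined over a ramified base, so the theorem of Esnault and Viehweg used in \cite{Yan25} is not available. We prove the required vanishing (Theorem~\ref{thm:vanish}) by induction along a chain of Goren--Oort strata. On each stratum a Cartier operator is both surjective and nilpotent on the top non-zero cohomology group in positive degree.

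We do not treat the converse implication, weights which are not standard, or primes of higher residue degree. The hypotheses of Theorems~\ref{thmA} and~\ref{thmB} have a single origin: in parallel weight two the Cartier operator need not be nilpotent.

\subsection*{Structure of the paper}
Section~\ref{sec:forms} recalls Hilbert modular forms on the splitting model and studies the strata that we need. Section~\ref{sec:local} is local, and contains the determinant and a criterion for crystalline lifts. In Section~\ref{sec:global} we prove the vanishing theorem and the main results.

\subsection*{Notation}
Let $L/\Q_p$ be finite, with ring of integers $\CO$, uniformiser $\varpi$ and residue field $\F$. We enlarge $L$ whenever convenient. Let $\Sigma$ be the set of embeddings $F\to L$, let $\theta_1,\dots,\theta_e$ be those inducing $\fp$, and let $\Sigma'$ consist of the others. Let $\pi$ be a uniformiser of $K$, and $\varepsilon$ the fundamental character of $I_K$, so that $\varepsilon^e=\cyc|_{I_K}$.

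We follow the conventions of \cite{Yan25}. Thus the cyclotomic character has Hodge--Tate weight $-1$, and a lift has \emph{weight} $(k,l)$ if its Hodge--Tate weights at $\theta_j$ are $\{k_j+l_j,\,l_j+1\}$. Components of weights at $\Sigma'$ are usually not displayed. We write $\be_j$ for the standard basis vectors, and for $k\in\Z^n$ we put
\[
d(k)=\sum_{j=1}^n(k_j-1),\qquad Vk=(k_2,\dots,k_n,pk_1).
\]

\section{Geometric Hilbert modular forms}\label{sec:forms}

\subsection{The splitting model}\label{ss:model}
Our references are \cite{RX17,Dia23,DS25}. Fix a sufficiently small level $U$ prime to $p$, and let $Y$ be the geometric special fibre of the Pappas--Rapoport model. It is smooth. The $\fp$-part $\CH$ of the de Rham cohomology of the universal abelian variety has a filtration
\[
0=\CF^0\subset\CF^1\subset\dots\subset\CF^e,\qquad \pi\CF^j\subset\CF^{j-1},
\]
where $\CF^e$ is the Hodge filtration. The line bundle $\omega_j=\CF^j/\CF^{j-1}$ lies in the rank two bundle $\CH_j=\pi^{-1}\CF^{j-1}/\CF^{j-1}$.

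Forms of weight $(k,l)$ are sections of $\omega^k\delta^l$, where $\delta_j=\wedge^2\CH_j$. The bundles $\delta^l$ are trivial, and only twist the Hecke action by a character of the determinant. We omit them from isomorphisms of sheaves, which are therefore Hecke-equivariant up to such twists. For example, the canonical bundle is $\omega^{\mathbf 2}$. The $\fp$-part of $l$ matters only through $\sum l_j$ modulo $p-1$. Replacing $l$ by $l+l'$ twists Galois representations by a character equal to $\varepsilon^{-\sum l'_j}$ on $I_K$.

The partial Hasse invariants $H_j$ have weights $h_1=p\be_e-\be_1$ and $h_j=\be_{j-1}-\be_j$ for $j\geq2$, and their $q$-expansions are non-zero constants. Their divisors $Z_j$ are smooth, meet transversally and avoid the cusps. For $j\ge2$, the divisor $Z_j$ is the locus where $\CF^j=\pi^{-1}\CF^{j-2}$, and on it $\omega_j\cong\omega_{j-1}^{-1}$. We write $k\le_{\Ha}k'$ if $k'-k$ is a sum of weights $h_j$. If $d(k)=d(k')$, this means that
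\begin{equation}\label{eq:partial}
k_1+\dots+k_j\le k'_1+\dots+k'_j\qquad\text{for all }j.
\end{equation}

At a closed point, the $\CF^j$ lift to lattices $\Lambda_0\subset\dots\subset\Lambda_e$ in the $\fp$-part of the Dieudonn\'e module. Extend this chain by $\Lambda_{j-e}=\Frob\,\Lambda_j$. Then for every $j$, the invariant $H_j$ vanishes if and only if $\Lambda_j=\pi^{-1}\Lambda_{j-2}$.

\subsection{Weight shifting operators}\label{ss:shift}
We use the following results. The first three are from \cite{Dia23} and the last is from \cite{DK23}.
\begin{enumerate}[(F1)]
\item The canonical quotient $\Omega^1_Y\to\omega_e^2$ defines a Hecke-equivariant derivation $\Theta$ from weight $(k,l)$ to weight $(k+\be_{e-1}+\be_e,\,l-\be_e)$. It commutes with the $H_j$. The form $\Theta f$ is divisible by $H_e$ if and only if $f$ is, or $p\mid k_e$.
\item There is a finite flat endomorphism $\Phi$ of $Y$ of degree $p$, which replaces the chain $(\Lambda_j)$ by $(\Lambda_{j-1})$. It commutes with the Hecke action and extends to a finite endomorphism of the minimal compactification. We have $\Phi^*\omega^k=\omega^{Vk}$, and the image of the resulting injection $V_\fp$ is the kernel of $\Theta$ in weight $Vk$.
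\item On $q$-expansions, $V_\fp$ multiplies the exponents by $\fp$, and $\Theta$ multiplies the coefficient of $q^m$ by the class of $m$ modulo $\fp$. In particular $\Theta^pf$ and $\Theta f$ agree up to Hasse invariants.
\item A form of weight $k$ is divisible by $H_j$ if $j\geq 2$ and $k_{j-1}>k_j$. It is divisible by $H_1$ if $k_e>pk_1$.
\end{enumerate}
Comparing weights and $q$-expansions gives $\Phi^*Z_j=Z_{j-1}$ for $j\ge2$, and $\Phi^*Z_1=pZ_e$.

\subsection{A chain of Goren--Oort strata}\label{ss:strata}
From now on $n\equiv e\pmod 2$. Let $X_e$ be the minimal compactification of $Y$. On $X_e$, the symbol $\omega^k$ denotes the sheaf of \emph{cusp} forms. For $n\le e-2$ define the smooth projective varieties
\[
X_n=Z_{n+1}\cap\dots\cap Z_e\quad(n\geq1),\qquad P_n=Z_{n+2}\cap\dots\cap Z_e\quad(n\geq0).
\]
Put $c=(e-n)/2$. Then $X_n$ classifies the flags $\CF^1\subset\dots\subset\CF^n$ with $\CF^e=\pi^{-c}\CF^n$, and we use this to define $X_0$. A point of $P_n$ has in addition an arbitrary line $\omega_{n+1}\subset\CH_{n+1}$. So there is a $\P^1$-bundle $q:P_n\to X_n$, with $\CO(1)=\lambda:=\omega_{n+1}^{-1}$.

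On $X_n$ we use weights $k\in\Z^n$ and the divisors $Z_1,\dots,Z_n$, whose union we call $Z$. We have $\omega_e\cong\omega_n$ on $X_n$ and $\omega_e\cong\lambda$ on $P_n$. By adjunction the canonical bundle of $X_n$ is $\omega^{\mathbf 2}$. For $n\geq2$, the divisor $Z_n\subset X_n$ is $P_{n-2}$.

\begin{lemma}\label{lem:move}
Let $2\le j\le n$. On $X_n$ or $P_n$, consider a line bundle of weight $k$ with $k_{j-1}=k_j+1$. Then multiplication by $H_j$ is an isomorphism from the cohomology in weight $k-h_j$ to the cohomology in weight $k$.
\end{lemma}

\begin{proof}
Forgetting $\CF^{j-1}$ makes $Z_j$ a $\P^1$-bundle. On its fibres $\omega_{j-1}$ has degree $-1$, $\omega_j$ has degree $1$, and the other factors of our line bundle are trivial. So the restriction to $Z_j$ has degree $-1$ on the fibres and is acyclic.
\end{proof}

Let $1\le n\le e-2$, and let $S_n\subset P_n$ be the divisor $H_1=0$. Verschiebung identifies $\CH_1\cong\CH/\pi\CH$ with $(\CF^e/\pi\CF^e)^{(p)}\cong\CH_{n+1}^{(p)}$. By the definition of $H_1$, the divisor $S_n$ is given by $\omega_{n+1}^{(p)}=\omega_1$. Thus $q:S_n\to X_n$ is the base change of the relative Frobenius of $P_n/X_n$ along the section $\omega_1$.

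The inverse image of $S_n$ under $\Phi$ is $X_n$ with multiplicity $p$, so $\Phi$ restricts to an isomorphism $X_n\to S_n$. Put $\Phi_n=q\circ\Phi:X_n\to X_n$, and $\Phi_e=\Phi$. For every $n\geq1$, the map $\Phi_n$ is purely inseparable of degree $p$, and
\begin{equation}\label{eq:Phin}
\Phi_n^*\omega^k=\omega^{Vk},\qquad \Phi_n^*Z_j=Z_{j-1}\ \ (j\ge2),\qquad\Phi_n^*Z_1=pZ_n.
\end{equation}
For the last formula with $n<e$, note that $q^*H_1=H_{n+1}^p$ on $S_n$. It follows that $\Phi_n$ maps $Z_n$ isomorphically onto $Z_1$.

\begin{lemma}\label{lem:cartier}
For $n\ge1$ there is an exact sequence on $X_n$
\[
0\to\omega^{k-2\be_1}\to\Phi_{n*}\,\omega^{Vk-2p\be_n}\xrightarrow{\ d\ }\Phi_{n*}\,\omega^{Vk-(2p-2)\be_n}\xrightarrow{\ U_\fp\ }\omega^k\to0,
\]
where $U_\fp$ is the trace map of canonical bundles, twisted by $\omega^{k-\mathbf 2}$. For $0\le w\le p-1$, it remains exact if the first three line bundles are twisted by $\CO(-Z_1)$, $\CO(-(w+1)Z_n)$ and $\CO(-wZ_n)$ respectively.
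\end{lemma}

\begin{proof}
For $n<e$, take the Cartier sequence for the relative Frobenius of $P_n/X_n$, pull it back along $\omega_1$, and twist by $\omega^{k-2\be_1}$. By duality for $\Phi_n$, any surjection $\Phi_{n*}\omega^{\mathbf 2}\to\omega^{\mathbf 2}$ is the trace up to a unit.

For $n=e$, the first two maps are $V_\fp$ and $\Theta/H_e$. Since $\Theta V_\fp=0$, the quotient $\omega_e^2$ of $\Omega^1_Y$ is the sheaf of relative differentials of $\Phi$, and $d$ is the relative derivative. So on $Y$ its kernel is the first term, and its image is a subbundle of corank one. On $q$-expansions, the trace discards the exponents prime to $\fp$ and divides the others by $\fp$. Hence $U_\fp d=0$, which gives exactness on $Y$. Exactness at the cusps follows from the same description and (F3).

Near $Z_n$, a local equation $t$ of $Z_n$ generates $\Phi_{n*}\CO$ over $\CO$, and $t^p$ is an equation of $Z_1$. The sequence becomes $t^{j+1}\mapsto(j+1)t^jdt$, followed by taking the coefficient of $t^{p-1}dt$. It stays exact on the span of the terms with $j\ge w$, which is the last assertion.
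\end{proof}

If all $k_j\ge2$, then $Vk-(2p-2)\be_n=k+\sum(k_j-2)h_j$. So $U_\fp$, preceded by multiplication by $\prod H_j^{k_j-2}$, is an endomorphism of $H^i(X_n,\omega^k)$, which we also call $U_\fp$. On $q$-expansions of forms on $Y$ we normalise the operators so that $U_\fp V_\fp=1$. We have $U_\fp\Theta=0$.

\subsection{Forms in characteristic zero}\label{ss:char0}
Let $k\in\Z_{\ge2}^\Sigma$, and let $l$ satisfy $l_1=\dots=l_e=-1$. With no parity condition on $k$, there is a space $S_k(U;\CO)$ of cusp forms in the unitary normalisation (see \cite{DS25} and \cite[\S2]{Yan25}). It consists of the sections of an $\CO$-flat sheaf on the integral minimal compactification. The special fibre of that sheaf is $\omega^k$. Its Hecke action becomes that of weight $(k,l)$ after twisting by a mod $p$ character $\xi$ of the prime-to-$p$ finite ideles, with $\xi(x)=x^{l+k/2}$ for totally positive $x\in F^\times$ prime to $p$.

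Let $\rho$ be irreducible, and let $\fm$ be the maximal ideal corresponding to $\rho$ under this twist. Suppose that $S=S_k(U;\CO)_\fm$ is non-zero. Let $R$ be the algebra generated on $S$ by the Hecke operators at good primes away from $p$. It is local, reduced and finite flat over $\CO$.

\begin{proposition}\label{prop:galois}
There are a representation $\rho_R:G_K\to\GL_2(R)$ lifting an unramified twist of $\rho|_{G_K}$, scalar multiples $T,T'$ of the two Hecke operators at $\fp$ which preserve $S$, and $\gamma\in\varpi\CO$, with the following properties.
\begin{enumerate}
\item At each eigenform, $\rho_R$ is crystalline with Hodge--Tate weights $\{0,k_j-1\}$, and its crystalline Frobenius has characteristic polynomial $X^2-TX+\gamma T'$.
\item Modulo $\varpi$, the operator $T$ is a non-zero multiple of $U_\fp$.
\end{enumerate}
\end{proposition}

\begin{proof}
Choose a CM quadratic extension $F'/F$, split above $p$, such that $\rho|_{G_{F'}}$ is irreducible. Choose a prime of $F'$ over each prime of $F$ above $p$, say $\tilde\fp$ over $\fp$, and let $\tilde\theta$ be the corresponding extension of $\theta\in\Sigma$. There is a unitary Hecke character $\psi$ of $F'$, unramified above $p$, whose prime-to-$p$ finite part satisfies
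\[
\psi(z)=\prod_{\theta\in\Sigma}\bigl(\tilde\theta(z)/|\tilde\theta(z)|\bigr)^{k_\theta-2}
\]
for $z\in F'^\times$ prime to $p$.

The base change of an eigenform in $S$, twisted by $\psi$, is regular algebraic and polarizable. It therefore has a Galois representation, which is crystalline at $\tilde\fp$ with Frobenius eigenvalues given by the Satake parameters \cite[Theorem 2.1.1]{BLGGT14}. The Hodge--Tate weights at $\tilde\theta_j$ are $\{0,k_j-1\}$. The reduction is the twist of $\rho|_{G_{F'}}$ by the character attached to $\psi\cdot(\xi\circ\mathrm{Nm})^{-1}$. On global elements $z$, this is a monomial in the conjugates of $z$ in which no $\tilde\theta_j(z)$ occurs, so it is unramified at $\tilde\fp$. The traces at split primes lie in $R$, so by Chebotarev and Carayol's lemma there is a representation over $R$. Let $\rho_R$ be its restriction at $\tilde\fp$.

By the formula for $T_\fp$ on $q$-expansions (see \cite{Dia22,DS25}), there are multiples $T$ and $T'$, with $T'$ an automorphism of $S$, such that $T=U_\fp+\gamma T'V_\fp$ and $\gamma=\prod\theta_j(\pi)^{k_j-1}$. This gives (ii). The roots of $X^2-TX+\gamma T'$ are the Frobenius eigenvalues multiplied by a constant independent of the eigenform. Both pairs have product of the same valuation as $\gamma$. So the constant is a unit, and we absorb it into $T$ and $T'$.
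\end{proof}

\section{Breuil--Kisin lattices and crystalline lifts}\label{sec:local}

\subsection{Lattices}
Let $K_\infty$ be generated over $K$ by a compatible system of $p$-power roots of $\pi$. Representations of $G_{K_\infty}$ over a finite $\CO$-algebra $A$ correspond to \'etale $\varphi$-modules over $A(\!(u)\!)$, where $\varphi$ is $A$-linear and $\varphi(u)=u^p$. We use the covariant equivalence. A character equal to $\varepsilon^{-t}$ on inertia corresponds to $\varphi(x)=au^tx$ with $a\in\F^\times$.

Let $\mu=[\underline\zeta]-1\in A_{\inf}$, for a compatible system $\underline\zeta$ of primitive $p$-power roots of unity.

\begin{theorem}[{\cite{Kis06}, \cite[Corollary 5.10]{GLS14}, \cite[Theorem 2.1.12]{Bar20}}]\label{thm:kisin}
Consider a lattice in a two-dimensional crystalline representation of $G_K$ over $L$, with Hodge--Tate weights $\{0,\kappa_j\}$, $\kappa_j\geq0$. Its \'etale $\varphi$-module contains a functorial $\varphi$-stable free $\CO[\![u]\!]$-lattice $\fM$ such that:
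\begin{enumerate}
\item the cokernel of $\varphi^*\fM\to\fM$ becomes $\bigoplus_jL[u]/(u-\theta_j(\pi))^{\kappa_j}$ on inverting $p$;
\item $\varphi$ on $(\fM/u\fM)[1/p]$ is the crystalline Frobenius;
\item $G_K$ acts on $A_{\inf}\otimes\fM$, commuting with $\varphi$, and $(g-1)\fM\subset u\varphi^{-1}(\mu)A_{\inf}\otimes\fM$ for all $g$.
\end{enumerate}
\end{theorem}

Let $M$ be an \'etale $\varphi$-module of rank two over $\F(\!(u)\!)$. The \emph{degree} of a lattice in $M$ is the $u$-adic valuation of $\det\varphi$ in a basis of the lattice. Passing to a sublattice of colength one raises the degree by $p-1$. The reduction $\overline\fM$ of the lattice in Theorem~\ref{thm:kisin} has degree $\sum\kappa_j$.

If $v_0$ is the valuation on $M$ defined by some lattice, then $v_0(\varphi x)-pv_0(x)$ is bounded. So $v(x)=\lim p^{-i}v_0(\varphi^ix)$ is a valuation with $v-v_0$ bounded and $v(\varphi x)=pv(x)$. Put
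\[
M^+=\{v\ge0\},\qquad M^{++}=\{v>0\}.
\]
Then $M^+$ is the largest $\varphi$-stable lattice. The map $\varphi$ is topologically nilpotent on $M^{++}$ and injective on $M^+/M^{++}$.

\subsection{A Fredholm determinant}

\begin{theorem}\label{thm:det}
Let $R$ be a reduced, local, finite flat $\CO$-algebra, all of whose $\overline L$-points are defined over $\CO$. Let $\rho_R:G_K\to\GL_2(R)$ be crystalline with Hodge--Tate weights $\{0,\kappa_j\}$ at every point $x:R\to\CO$. Let $M$ be the \'etale $\varphi$-module of its reduction. Then
\[
\ell=\frac{\sum\kappa_j-\deg M^+}{p-1}
\]
is a non-negative integer, and there is a monic $P\in R[X]$ of degree $\ell+2$ such that, for every $x$:
\begin{enumerate}
\item $x(P)$ is divisible by the characteristic polynomial of the crystalline Frobenius at $x$;
\item the image of $P$ in $\F[X]$ is the characteristic polynomial of $\varphi$ on $M^+/u\overline\fM_x$.
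\end{enumerate}
\end{theorem}

The lattices $\fM_x$ need not come from a lattice over $R$. We get around this by lifting a complement of $M^+$ instead.

\begin{proof}
The number $\ell$ is the length of $M^+/\overline\fM_x$. Filter $M/M^+$ by $-v$. The steps are finite-dimensional. On the associated graded space $\varphi$ is injective and multiplies the (positive) degrees by $p$. Lift a homogeneous basis of a complement of its image to elements $y_\alpha\in M$. Then the $\varphi^i(y_\alpha)$, $i\ge0$, form an $\F$-basis of $M/M^+$. Lift each $y_\alpha$ to the \'etale $\varphi$-module of $\rho_R$.

Let $A$ be an Artinian quotient of $R$, let $M_A$ be the \'etale $\varphi$-module over $A$, and let $C_A\subset M_A$ be the $A$-span of the $\varphi^i(y_\alpha)$. It is stable under $\varphi$. Let $\fL\subset M_A$ be a free $A[\![u]\!]$-lattice with $\varphi(\fL)\subset u\fL$; any lattice has this property after multiplication by a large power of $u$. Its reduction $\overline\fL$ lies in $M^+$. Flat modules over $A$ are free, and a map of free $A$-modules which is injective modulo the maximal ideal is split injective. So the sum $C_A+\fL$ is direct, and $M_A/(C_A\oplus\fL)$ is free, with reduction $M^+/\overline\fL$. Define
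\[
\Delta_A(X)=\det\bigl(1-X\varphi\mid M_A/(C_A\oplus\fL)\bigr)\in A[X].
\]

This does not depend on $\fL$. Indeed $\varphi$ is zero on $\fL/u\fL$, so we may replace $\fL$ by $u\fL$. If $\fL'$ is a second choice, take $j$ with $u^j\fL'\subset\fL$. For large $i$ we have
\[
\varphi(u^i\fL)\subset u^{pi}\fL\subset u^{i+j}\fL'\subset u^i\fL .
\]
So $\varphi$ is zero on the free module $u^i\fL/u^{i+j}\fL'$, and the two determinants agree. The $\Delta_A$ are thus compatible as $A$ varies, and define $\Delta\in R[\![X]\!]$.

At a point $x$, we may compute modulo each power of $\varpi$ with $\fL=u\fM_x$. In the limit, $x(\Delta)=\det(1-X\varphi\mid Q_x)$ for a free $\CO$-module $Q_x$ with reduction $M^+/u\overline\fM_x$. So $Q_x$ has rank $\ell+2$, and it contains $\fM_x/u\fM_x$ as a $\varphi$-stable submodule. Since $R$ embeds in $\prod_x\CO$, the series $\Delta$ is a polynomial of degree at most $\ell+2$. Take $P=X^{\ell+2}\Delta(1/X)$.
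\end{proof}

\subsection{A criterion for crystalline lifts}
The next lemma is of the same kind as the structure theorems in \cite{GLS15}, which are extended to irregular weights in \cite[\S7]{DS25}. We give a direct proof of what we need.

\begin{lemma}\label{lem:gap}
In Theorem~\ref{thm:kisin}, suppose that $\kappa_e=h$ with $1\le h\le p-1$. Then there is $x\in\overline\fM\setminus u\overline\fM$ with $\varphi(x)\in u^h\overline\fM$.
\end{lemma}

\begin{proof}
Put $B=A_{\inf}\otimes_{\Z_p}\CO$ and $z=u-\theta_e(\pi)$. Then $\mu=z\mu'$ with $\mu'\in B$. The rings $B/z^j$ are $p$-torsion free, and $u\mu'$ is a unit in $(B/z^j)[1/p]$.

Over $L[u]/z^h$, the kernel of $\varphi^*\fM\to\fM$ is a direct summand of rank one. Let $x_1,x_2$ be a basis of $\fM$, and $f_1,f_2$ the corresponding basis of $\varphi^*\fM$. After reordering, the kernel is generated by $f_2+yf_1$, where $y=\sum_{i<h}y_iz^i$ with $y_i\in L$ and $y_0\in\CO$.

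For a suitable choice of $\underline\zeta$, there is $g\in G_K$ with $g(u)=u(1+\mu)$. Applying $\varphi$ to Theorem~\ref{thm:kisin}(iii) gives $gf_i\equiv f_i$ modulo $u^p\mu$. The kernel is stable under $g$ after extending scalars to $B[1/p]$. Therefore
\[
g(y)-y\equiv u^p\mu\,Q(y,g(y))\pmod{z^h}
\]
for a polynomial $Q$ with coefficients in $B$. Now $g(z)=(1+u\mu')z$. Hence $g(z^i)-z^i=u\mu\sigma_iz^{i-1}$, where $\sigma_i=\sum_{j<i}(1+u\mu')^j$ is a unit of $B$ for $0<i<p$. Cancelling $u\mu$ gives
\[
\sum_{i=1}^{h-1}y_i\sigma_iz^{i-1}\equiv u^{p-1}Q(y,g(y))\pmod{z^{h-1}}.
\]
Modulo $z^j$, the right side involves only $y_0,\dots,y_{j-1}$. By induction on $j$, all $y_j$ lie in $\CO$. The congruence then holds in $B$. Modulo $\varpi$ its right side vanishes, so $y_1,\dots,y_{h-1}\in\varpi\CO$. As $\varphi(x_2)+y\varphi(x_1)\in z^h\fM$, the reduction of $x_2+y_0x_1$ has the required property.
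\end{proof}

Write $M(i)$ for $M$ with $\varphi$ replaced by $u^i\varphi$. This corresponds to a twist by $\varepsilon^{-i}$.

\begin{proposition}\label{prop:lift}
Let $r\ge1$, $s\geq0$, $r+s=e-1$, $1\le h\le p-1$ and $i=p-h$. Let $\bar\rho:G_K\to\GL_2(\F)$. Suppose that, for every choice of $\pi$, its \'etale $\varphi$-module $M$ satisfies
\begin{enumerate}[(a)]
\item $\deg M^+\le s+h$ and $\deg M^+\equiv s+h\pmod{p-1}$;
\item $\deg M(i)^{++}\le s+1+i$.
\end{enumerate}
Then $\bar\rho$ has a crystalline lift with Hodge--Tate weights $\{0,\kappa_j\}$, where $\kappa=(0^r,1^s,h)$.
\end{proposition}

\begin{proof}
\emph{The irreducible case.} Here $M$ has a basis with $\varphi(x_1)=u^ax_2$ and $\varphi(x_2)=\beta u^bx_1$, where $\beta\in\F^\times$, $0\le a,b\le p-1$ and $a\ne b$. The valuations of $x_1$ and $x_2$ are $(pa+b)/(p^2-1)$ and $(pb+a)/(p^2-1)$. They are distinct and lie in $(0,1)$. So this basis spans $M^+=M^{++}$, which has degree $a+b$.

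Multiplying a basis vector by $u$ changes $(a,b)$ to $(a+p,b-1)$ or $(a-1,b+p)$. If $a+b<s+h$, then by (a) such changes lead to $a,b\ge0$ with $a+b=s+h$ and $\max(a,b)\ge p$. If $a+b=s+h$, then $\max(a,b)\ge h$. For otherwise $a+i,b+i\le p-1$, and $\deg M(i)^{++}=s+p+i$, contrary to (b).

In both cases we can divide the $\kappa_j$ into two groups with sums $a$ and $b$. Take a crystalline character of the unramified quadratic extension of $K$ with one group of Hodge--Tate weights above each embedding of the residue field, and zeros elsewhere. Up to an unramified twist, its induction is the required lift.

\emph{The reducible case.} Let $\bar\rho$ be an extension of $\chi_2$ by $\chi_1$, with class $c\in H^1(G_K,\chi)$, where $\chi=\chi_1\chi_2^{-1}$. Write $\chi_1|_{I_K}=\varepsilon^{-t}$ with $0\le t\le p-2$. Every lattice in $M$ has a basis with
\begin{equation}\label{eq:ext}
\varphi(x_1)=a_1u^{t_1}x_1,\qquad\varphi(x_2)=a_2u^{t_2}x_2+yx_1,
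\end{equation}
where $a_1,a_2\in\F^\times$ and $t_1\equiv t\pmod{p-1}$. Its degree is $t_1+t_2$.

The group $H^1(G_{K_\infty},\chi)$ is the space of $y\in\F(\!(u)\!)$ modulo the elements $a_1u^{t_1}\varphi(z)-a_2u^{t_2}z$. Give $u^j$ the \emph{level} $pt_2-t_1-(p-1)j$. Levels are unaffected by rescaling the basis by powers of $u$, and by passing to $M(i)$. They run through a class modulo $p-1$. Each relation makes a monomial of level $m$ proportional to the one of level $pm$. So the monomials of negative level vanish, and a basis is given by those of positive level prime to $p$, together with level $0$ if $\chi=1$. Let $\Fil_N$ be the span of the levels at most $pN$. For $N\ge0$,
\[
\dim\Fil_N=N+\dim H^0(G_K,\chi).
\]
If the lattice \eqref{eq:ext} is $\varphi$-stable, then its class lies in $\Fil_{t_2}$.

Put $N=s+h-t$ if $t\ge h$, and $N=s+1-t$ if $t<h$. We claim that $c|_{G_{K_\infty}}\in\Fil_N$. If $t\ge h$, use $M^+$. It has $t_1\ge t$, so $0\le t_2\le N$ by (a); in particular $t-h\le s$. If $t<h$, use $M(i)^{++}$. It has $t_1,t_2\ge1$ and $t_1\equiv t+i$, with $1\le t+i\le p-1$. So $t_1\ge t+i$, and $1\le t_2\le N$ by (b); in particular $t\le s$.

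Choose a set $J$ of indices with $\sum_{j\in J}\kappa_j=t$, containing $e$ if and only if $t\ge h$. By the congruence in (a), there are crystalline lifts $\psi_1,\psi_2$ of $\chi_1,\chi_2$ with Hodge--Tate weights $(\kappa_j,0)$ for $j\in J$ and $(0,\kappa_j)$ for $j\notin J$. Exactly $N$ Hodge--Tate weights of $\psi=\psi_1\psi_2^{-1}$ are negative. Let $\mathcal L\subset H^1(G_K,\chi)$ consist of the reductions of crystalline extensions of $\psi_2$ by $\psi_1$ over $\CO$. The module of these extensions is saturated in $H^1(G_K,\CO(\psi))$, and has rank $N+\dim H^0(G_K,L(\psi))$ by the formula of Bloch and Kato. Counting its torsion as well, we get $\dim\mathcal L=\dim\Fil_N$.

We claim that $\mathcal L$ also restricts into $\Fil_N$. Let $\fM$ be the lattice of a crystalline extension. It contains the lattice of $\psi_1$, so $\overline\fM$ has $0\le t_1\le t$. Thus $t_1=t$ and $t_2=s+h-t$. This settles the case $t\ge h$. If $t<h$, the element $x$ of Lemma~\ref{lem:gap} is not a multiple of $x_1$ modulo $u$. So we may take $x_2$ to be a unit multiple of $x$, and then $u^h$ divides $y$. The levels in $y$ are at most
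\[
p(s+h-t)-t-(p-1)h=p(s-t)+h-t\le pN,
\]
as claimed.

If $\chi\ne\cyc$, restriction to $G_{K_\infty}$ is injective \cite[Lemma 5.4.2]{GLS15}. Then $\mathcal L$ maps onto $\Fil_N$, and $c\in\mathcal L$. If $\chi=\cyc$, the kernel of restriction is spanned by the Kummer class $[\pi]$, by the same lemma. The argument then gives $c\in\mathcal L+\F[\pi]$ whenever $[\pi]\notin\mathcal L$. Since $N\le e-1$, the space $H^1(G_K,\chi)/\mathcal L$ has dimension at least two. It is spanned by classes of uniformisers. Using two uniformisers which are independent modulo $\mathcal L$, we again get $c\in\mathcal L$.
\end{proof}

\section{Geometric modularity and crystalline lifts}\label{sec:global}

Fix an irreducible $\rho:G_F\to\GL_2(\Fpbar)$. A subscript $\rho$ on a Hecke module denotes the sum of its generalised eigenspaces for all twists of $\rho$ by characters. This functor is exact, and is insensitive to the twists suppressed in \S\ref{ss:model}.

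\subsection{The unit root part}
The following lemma is needed only for Theorem~\ref{thmB}.

\begin{lemma}\label{lem:unitroot}
Suppose that $\Sigma'=\varnothing$ and that $\rho$ is generic. For $1\le n\le e$, the operator $\Phi_n^*$ is nilpotent on $H^*(Z,\CO_Z)_\rho$, where $Z\subset X_n$.
\end{lemma}

\begin{proof}
On $X_n$, the map $\Phi_n$ replaces $\Lambda_0\subset\dots\subset\Lambda_n$ by $\Lambda_{-1}\subset\dots\subset\Lambda_{n-1}$, where $\Lambda_{-1}=\pi^{-c}\Frob\,\Lambda_{n-1}$. So $\Phi_n^n$ applies $\pi^{-c}\Frob$ to the chain. It is therefore the Frobenius endomorphism, up to an automorphism commuting with Frobenius and the Hecke action. By the Artin--Schreier sequence, it suffices to prove that $H^*(Z)_\rho=0$, where for the rest of the proof cohomology is \'etale with coefficients in $\Fpbar$. We prove this by induction on $n$, together with $H^*(X_n)_\rho=0$ for $n<e$.

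For $n\le2$, the points of $Z$ are supersingular. They are described by chains of lattices in a fixed isocrystal and a level structure, modulo the units of a totally definite quaternion algebra over $F$ (\emph{cf.}\ \cite[Theorem 6.30]{RZ96}).

If $n=1$, this algebra is ramified at $\fp$. The chains on $Z$ satisfy $(\pi^{-c}\Frob)^2\Lambda_1=\pi\Lambda_1$, and are stable under its maximal order at $\fp$. So $H^0(Z)$ consists of weight two forms which are Eisenstein or special at $\fp$.

If $n=2$, the algebra is split at $\fp$. The curve $Z_j$ is the union of the projective lines on which $\Lambda_j$ is fixed by $\pi^{-c-1}\Frob$. So $H^*(Z)$ is the cohomology of the incidence graph. It is the kernel and cokernel of the degeneracy map from two copies of the weight two forms of level prime to $\fp$ to those of Iwahori level. The kernel is Eisenstein. The cokernel is torsion free over $\Z_p$, being $H^1$ of a graph, so its eigensystems come from forms which are special at $\fp$.

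A weight two form which is special at $\fp$ has non-generic residual representation. Thus $H^*(Z)_\rho=0$ for $n\le2$.

Let $n\ge3$, and divide $Z$ into the pieces $Z_j\setminus\bigcup_{i<j}Z_i$. Recall that $H^*_c(\A^1)=0$, that $\P^1$ has the cohomology of a point, and that $H^*_c(\mathbb G_m)$ is one-dimensional, in degree one. The piece $Z_1\cong Z_n$ is a $\P^1$-bundle over $X_{n-2}$. For $1<j<n$, forgetting $\CF^{j-1}$ fibres the piece in affine lines. The last piece maps to $X_{n-2}\setminus(Z_2\cup\dots\cup Z_{n-2})$. Its fibres are projective lines with the points $H_{n-1}=0$ and $H_1=0$ removed, and these two points coincide exactly over $Z_1$. So the only contributions are $H^*(X_{n-2})$ and $H^{*-1}_c(X_{n-2}\setminus Z)$. Their $\rho$-parts vanish by induction.

Finally let $n<e$ and $H^*(Z)_\rho=0$. Then $H^*(X_n)_\rho=H^*_c(X_n\setminus Z)_\rho$. The divisor $Z$ supports an ample divisor $D$ (see \S\ref{ss:vanish}). So this group is the part of $H^*(X_n,\CO(-mD))_\rho$ on which Frobenius is bijective, for $m\gg0$, and it is concentrated in degree $n$. If it is non-zero, then so is the corresponding part of $H^n(X_n,\Q_p)$, which is the slope zero part of crystalline cohomology.

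By \cite{Mic25}, $X_n$ is Hecke-equivariantly the special fibre of a smooth proper model of the Shimura variety for the quaternion algebra ramified at $\theta_{n+1},\dots,\theta_e$. On an open subgroup, the Galois representation on the part of its cohomology belonging to a cusp form $g$ of weight two has as semisimplification a multiple of a tensor product of $n$ conjugates of $\rho_g$ (see \cite{Nek18}). By the crystalline comparison theorem, some $g$ with $\bar\rho_g$ a twist of $\rho$ has a Frobenius slope equal to zero at $\fp$. So $g$ is ordinary of weight two, and $\rho$ is not generic. This contradiction completes the induction.
\end{proof}

\subsection{Cohomology vanishing}\label{ss:vanish}
Fix $b\in\{2,3\}$ and put $W=(p-1)(b-1)$. Fix the components of the weight at $\Sigma'$. On $X_n$ define, for $w,m\in\Z$,
\[
A_n(w)=\omega^{(b,\dots,b,b+w)}\quad(n\ge1),\qquad B_n(m)=\omega^{(b,\dots,b)}\otimes Rq_*\lambda^m\quad(n\le e-2).
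\]
We have $B_n(-1)=0$, and $B_n(-m-2)\cong B_n(m)[-1]$ for $0\le m\le p-1$.

We first dispose of the other primes above $p$. There is an ample automorphic line bundle on $X_e$ whose weight has positive entries \cite{RX17,DS25}. A power of it is $\CO(D+D')$, where $D$ and $D'$ are the divisors of products of Hasse invariants at $\fp$ and at $\Sigma'$. The divisors $(\Phi^{ej})^*(D+D')=p^jD+D'$ are ample, so $D$ is nef. By Fujita's theorem \cite{Fuj83}, a given coherent sheaf has no higher cohomology once twisted by $mD+m'D'$ with $m\ge m'\gg0$. Also, $\omega_1,\dots,\omega_e$ are torsion on $Z_1\cap\dots\cap Z_e$, so $D'$ is ample there. This stratum is $Z\subset X_1$ if $e$ is odd, and is finite and surjective over $X_0$ if $e$ is even.

Hence, after adding a large multiple of the weight of $D'$ to the weight at $\Sigma'$, we have for all $i>0$:
\begin{enumerate}[(V1)]
\item $H^i(X_n\setminus Z,A_n(w))=0$ for $0\le w\le W$;
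\item $H^i(X_0,B_0(m))=0$ for $0\le m\le W$ if $e$ is even, and $H^i(Z,A_1(w)|_Z)=0$ for all $w$ if $e$ is odd.
\end{enumerate}
We say that the weight at $\Sigma'$ is \emph{large} if these hold and its entries are at least two.

\begin{theorem}\label{thm:vanish}
Let the weight at $\Sigma'$ be large, and let $0\le w\le W$. Assume one of the following:
\begin{enumerate}
\item $b=2$ and $w$ is odd;
\item $b=3$;
\item $b=2$, $\Sigma'=\varnothing$ and $\rho$ is generic.
\end{enumerate}
Then $H^i(X_n,A_n(w))_\rho=0$ and $H^i(X_n,B_n(w))_\rho=0$ for all $i>0$ and all $n$ for which they are defined.
\end{theorem}

Write $\CG\sim\langle\CG_1,\CG_2\rangle$ if $R\Gamma(\CG)$ is an extension of $R\Gamma(\CG_1)$ and $R\Gamma(\CG_2)$, in some order. For $n\geq2$ put
\[
C_n(w)=A_n(w)|_Z=A_n(w)/A_n(w-p+1),\qquad I_n(w)=A_n(w)(-Z_n).
\]

\begin{lemma}\label{lem:relations}
\begin{enumerate}
\item Let $n\geq 2$. Then $A_n(w)/I_n(w)$ has the cohomology of $B_{n-2}(w)$, and $I_n(w)$ has that of $\omega^{(b-1,b^{n-2},b+w+1)}$. Moreover
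\begin{align*}
C_n(w)&\sim\langle B_{n-2}(w),\,B_{n-2}(W-2-w)\rangle,\\
C_n(w)&\sim\langle B_{n-2}(W+p-1-w),\,B_{n-2}(w-p-1)\rangle.
\end{align*}
\item Let $1\le n\le e-2$. There is a map $B_n(m-p-1)\to B_n(m)$ whose cone is $\sim\langle A_n(m),A_n(W-m)\rangle$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) On $Z_n=P_{n-2}$, the bundle $\omega^k$ is $\omega^{(k_1,\dots,k_{n-2})}\lambda^{k_n-k_{n-1}}$. By \eqref{eq:Phin}, its restriction to $Z_1\cong Z_n$ is $\omega^{(k_2,\dots,k_{n-1})}\lambda^{pk_1-k_n}$.

Divide $A_n(w)$ by $H_n,\dots,H_1$ in this order. The first quotient gives $B_{n-2}(w)$ and leaves the weight $(b^{n-2},b-1,b+w+1)$. By Lemma~\ref{lem:move}, dividing by $H_{n-1},\dots,H_2$ does not change the cohomology, and leaves $(b-1,b^{n-2},b+w+1)$. The last quotient gives $B_{n-2}(W-2-w)$. In the opposite order, the first quotient gives $B_{n-2}(W+p-1-w)$. Lemma~\ref{lem:move} then leads to the weight $(b^{n-2},b+1,b+w-p)$, and the last quotient gives $B_{n-2}(w-p-1)$.

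(ii) On $P_n$, divide $\omega^{(b^n)}\lambda^m$ by $H_{n+1},\dots,H_1$. The first quotient is $A_n(m)$, on the section $X_n$. Lemma~\ref{lem:move} then leads to $\omega^{(b-1,b^{n-1})}\lambda^{m-1}$. Its restriction to $S_n$ pulls back under $\Phi$ to $A_n(W-m)$, and what remains is $\omega^{(b^n)}\lambda^{m-p-1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:vanish}]
Let $\amp\CG$ be the largest $i$ with $H^i(\CG)_\rho\neq0$, or $-\infty$ if there is none. In case (i) all indices $w,m$ below are odd. This is consistent, since every relation that we use preserves parity. We argue by induction on $n$. The case $n=0$ is (V2), so let $n\ge1$. We write $A,C,I$ for $A_n,C_n,I_n$, and $B'$ for $B_{n-2}$.

\emph{Step 1: $U_\fp$ is nilpotent on $H^i(A(w))_\rho$ for $i>0$ and $0\le w\le W$.}
Let $k$ be the weight of $A(w)$, and put $E=\sum(k_j-2)Z_j$. By the projection formula, $U_\fp^m$ factors through the cohomology of $A(w)(E_m)$, where $E_m=\sum_{j<m}(\Phi_n^j)^*E$. If $(b,w)\ne(2,0)$, then $E\ne0$, and by \eqref{eq:Phin} every coefficient of $E_m$ tends to infinity. The claim then follows from (V1).

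If $(b,w)=(2,0)$, we are in case (iii). Here $C(p-1)$ is the dualising sheaf of $Z$, and $U_\fp$ acts on its cohomology as the dual of $\Phi_n^*$ on $H^*(Z,\CO_Z)$. So the claim follows from Lemma~\ref{lem:unitroot} and the case $w=p-1$.

\emph{Step 2: the sheaves $A(w)$.}
Let $\alpha$ be the maximum of $\amp A(w)$ for $0\le w\le W$, and suppose that $\alpha\ge1$. We show that $U_\fp$ is surjective on $H^\alpha(A(w))_\rho$ for some $w$ attaining the maximum. This will contradict Step 1.

Let $n=1$. By (V2), we have $\amp A(w)\le\alpha$ for all $w$, and multiplication by $H_1$ is surjective on $H^\alpha$. So the first two terms in Lemma~\ref{lem:cartier} have $\amp\le\alpha$, and $U_\fp$ is surjective on $H^\alpha$.

Let $n\ge2$. By induction, $\amp B'(m)\le0$ for $-1\le m\le W$, and $\amp B'(m)\le1$ for $-p-1\le m\le-2$. Lemma~\ref{lem:relations}(i) gives
\begin{equation}\label{eq:C}
\amp C(w)\le0\qquad\text{if }-1\le w\le W-1\ \text{ or }\ p\le w\le W,
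\end{equation}
and $\amp C(-2)\le1$. It follows that
\[
\amp A(w)\le\alpha\quad(-p\le w\le W),\qquad\amp A(-p-1)\le\alpha+1,
\]
and that $\alpha$ is attained at some $w$ with $0\le w\le p-1$. Fix such a $w$. Since $\amp I(m)\le\max(\amp A(m),\,\amp B'(m)+1)$, we also have
\begin{equation}\label{eq:I}
\amp I(m)\le\alpha\quad(-1\le m\le W),\qquad\amp I(m)\le\alpha+1\quad(-p-1\le m\le-2).
\end{equation}

Put $w_1=w+(p-1)(b-2)$, so that $0\le w_1\le W$. We claim that there is an exact sequence
\begin{equation}\label{eq:four}
0\to\CG_2\to\Phi_{n*}\CG_1\to\Phi_{n*}A(w_1)\to A(w)\to0
\end{equation}
with $\amp\CG_1\le\alpha$ and $\amp\CG_2\le\alpha+1$.

If $w_1\ge1$, use the twisted sequence of Lemma~\ref{lem:cartier}. Then $\CG_1=I(w_1-2)$. The sheaf $\CG_2$ has weight $(b-1,b^{n-2},b+w-p)$, so it has the cohomology of $I(w-p-1)$. Now apply \eqref{eq:I}.

If $w_1=0$, then $(b,w)=(2,0)$, and we use the untwisted sequence. Then $\CG_1=A(-2)$, and $\CG_2$ has weight $(0,2^{n-1})$. The sheaves $\CG_2(-Z_1)$ and $\CG_2|_{Z_1}$ have the cohomology of $I(-p-1)$ and $B'(-2)$ respectively. The claim holds again.

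The kernel of the last map in \eqref{eq:four} therefore has $\amp\le\alpha$. So $H^\alpha(A(w_1))_\rho\to H^\alpha(A(w))_\rho$ is surjective. The inclusion $A(w)\subset A(w_1)$ is an equality if $b=2$, and is surjective on $H^\alpha$ by \eqref{eq:C} if $b=3$. The composite is $U_\fp$, which is thus surjective. We conclude that $\alpha\le0$.

\emph{Step 3: the sheaves $B_n(m)$.}
Let $0\le m\le W$. By Step 2, the cone in Lemma~\ref{lem:relations}(ii) has $\amp\le0$. If $m\le p-1$, then $B_n(m-p-1)=B_n(p-1-m)[-1]$, so we get injections
\[
H^i(B_n(p-1-m))_\rho\hookrightarrow H^{i+1}(B_n(m))_\rho\qquad(i\ge1).
\]
By descending induction on $i$, all these groups vanish. If $p\le m\le W$, then $-1\le m-p-1\le p-1$, and the same triangle gives $\amp B_n(m)\le0$.
\end{proof}

\subsection{Iterated doubling}

\begin{theorem}\label{thm:lattice}
Let $\rho$ arise from an eigenform $f$ of weight $(k,l)$, with $k$ as in \eqref{eq:standard} and $l_1=\dots=l_e=-1$. Assume one of the following:
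\begin{enumerate}
\item $k_1+\dots+k_e$ is odd;
\item $r(p-2)\ge e$;
\item $\Sigma'=\varnothing$ and $\rho$ is generic.
\end{enumerate}
Let $M$ be the \'etale $\varphi$-module of $\rho|_{G_K}$, for any choice of $\pi$. Then
\[
\deg M^+\le d(k),\qquad\deg M^+\equiv d(k)\pmod{p-1}.
\]
If $U_\fp f=0$ on $q$-expansions, then also $\deg M^{++}\le d(k)$.
\end{theorem}

\begin{proof}
Put $b=3$ in case (ii), and $b=2$ otherwise. The form $f$ is cuspidal because $\rho$ is irreducible. After multiplying it by Hasse invariants at $\Sigma'$, we may assume that its weight there is large.

Let $\nu\geq0$ be least with $d':=d(k)+\nu(p-1)\ge(b-1)e$. Since $d(k)\ge e-r$, we have $\nu\le r$. So
\[
V^\nu k=(1^{r-\nu},2^s,w,p^\nu)
\]
is non-decreasing, and $d(V^\nu k)=d'$. Here exponents again denote repetition. Define $k'=(b^{e-1},w')$ by $d(k')=d'$. Then $b\le w'\le p+b-2$, and $w'\le w$ if $\nu=0$.

For $0\le j\le e-1$, the $j$-th partial sum of $k'-V^\nu k$ is a concave function of $j$. It is $0$ at $j=0$, and $(V^\nu k)_e-w'$ at $j=e-1$. If $w'\le p$, the latter is non-negative, so $V^\nu k\le_{\Ha}k'$ by \eqref{eq:partial}. If $w'=p+1$, it is $-1$ and the earlier sums are non-negative. In that case we replace $k'$ by $k'+h_e=(3^{e-2},4,p)$, and again $V^\nu k\le_{\Ha}k'$ with $d(k')=d'$.

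By Theorem~\ref{thm:vanish}, $H^1(X_e,\omega^{k'})_\rho=0$. In the exceptional case we use $\omega^{k'}\sim\langle A_e(p-2),B_{e-2}(p-4)\rangle$. By Nakayama's lemma, $S/\varpi S$ is then the whole $\fm$-part of the space of mod $p$ cusp forms of weight $k'$, where $S=S_{k'}(U;\CO)_\fm$. So it contains the eigenform $V_\fp^\nu f$, multiplied by Hasse invariants.

Apply Proposition~\ref{prop:galois} and Theorem~\ref{thm:det} to $S$. We obtain a monic $P\in R[X]$ of degree $\ell+2$, where
\[
\deg M^+=d'-\ell(p-1).
\]
This gives the congruence. The ring $R[T,T']$ is reduced, so $X^2-TX+\gamma T'$ divides $P$ over that ring. Modulo $\varpi$, it follows that $P=XP_1$ with $P_1(T)=0$. Let $\bar P_1\in\F[X]$ be the image of $P_1$, which has degree $\ell+1$. As $R$ acts on $V_\fp^\nu f$ through $\F$, we get
\begin{equation}\label{eq:kill}
\bar P_1(T)\,V_\fp^\nu f=0.
\end{equation}

For $j\le\nu$, the $q$-expansion of $T^jV_\fp^\nu f$ is a non-zero multiple of that of $V_\fp^{\nu-j}f$. These $\nu+1$ expansions are linearly independent, since $V_\fp$ raises by one the least $\fp$-adic valuation of an exponent that occurs. So \eqref{eq:kill} forces $\ell\ge\nu$, and $\deg M^+\le d'-\nu(p-1)=d(k)$.

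If $U_\fp f=0$, the annihilator of $V_\fp^\nu f$ in $\F[X]$ is generated by $X^{\nu+1}$. So $X^{\nu+2}$ divides the characteristic polynomial of $\varphi$ on $M^+/u\overline\fM_x$, for any point $x$ of $R$. The part on which $\varphi$ is nilpotent is $M^{++}/u\overline\fM_x$, which therefore has length at least $\nu+2$. Since $u\overline\fM_x$ has degree $d'+2(p-1)$, we obtain $\deg M^{++}\le d(k)$.
\end{proof}

\subsection{Weight shifting and the main theorem}
The next lemma adapts the analysis of Tate's $\Theta$-cycles in \cite{Joc82,Edi92}.

\begin{lemma}\label{lem:theta}
Let $f$ have weight $(1^r,2^s,w)$ with $r\ge1$ and $2\le w\le p$, and suppose that $\Theta f\ne0$. Put $i=p+1-w$. Then $\Theta^if$ is the product of Hasse invariants and a non-zero form of weight $(1^{r-1},2^{s+1},i+1)$.
\end{lemma}

\begin{proof}
By (F3), no $\Theta^jf$ is zero. If $g$ has weight $k$ and is divisible by exactly $H_e^a$, put
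\[
\sigma(g)=p(k_1+\dots+k_{e-1})+k_e-a(p-1).
\]
This is unchanged when $g$ is multiplied by Hasse invariants. Let $\sigma_j=\sigma(\Theta^jf)$. By (F1),
\[
\sigma_{j+1}=\sigma_j+p+1-m_j(p-1),
\]
where $m_j\geq0$ is the number of factors $H_e$ gained at this step, and $m_j>0$ if and only if $p\mid\sigma_j$. Call such a $j$ a drop. By (F3), the sequence $(\sigma_j)_{j\ge1}$ has period $p-1$. So the $m_j$ in one period add up to $p+1$.

We show that $H_e^i$ divides $\Theta^if$. Let $f$ be divisible by exactly $H_e^a$; we may assume $a<i$. Then $\sigma_0\equiv1-i+a\pmod p$, so the first drop is $j_0=i-1-a$. We need $m:=m_{j_0}\ge j_0+1$. Suppose that $1\le m\le j_0$. Then $\sigma_{j_0+1}\equiv m+1\pmod p$, so the next drop is $j_0+p-m$. By periodicity $j_0+1-m$ is a drop, and this forces $m=1$. But then there is one drop in each period, so $m=p+1$, a contradiction.

The form $\Theta^if/H_e^i$ has weight $(1^r,2^s,p+1+i)$. By (F4) it is divisible by $H_1$, leaving the weight $(2,1^{r-1},2^s,i+1)$, and then successively by $H_2,\dots,H_r$.
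\end{proof}

\begin{theorem}\label{thm:main}
Let $\rho$ be irreducible and geometrically modular of weight $(k,l)$, with $k$ as in \eqref{eq:standard}. Assume one of the following:
\begin{enumerate}
\item $k_1+\dots+k_e$ is odd;
\item $(r-1)(p-2)\ge e$;
\item $\fp$ is the only prime above $p$, and $\rho$ is generic.
\end{enumerate}
Then $\rho|_{G_K}$ has a crystalline lift of weight $(k,l)$.
\end{theorem}

\begin{proof}
Hypothesis and conclusion are compatible with twisting, so we may assume $l_1=\dots=l_e=-1$. Let $\rho$ arise from $f$.

If $r=0$, we are in case (i) or (iii). Make the weight at $\Sigma'$ large. By Theorem~\ref{thm:vanish} with $b=2$, the space $S_k(U;\CO)_\fm$ is non-zero. Proposition~\ref{prop:galois} gives the lift, after an unramified twist.

Let $r\ge1$. We may assume that $\Theta f\neq0$. Indeed, suppose that $\Theta f=0$, and divide $f$ by $H_1,\dots,H_e$ as often as possible. The resulting weight is non-negative at $\fp$ by (F4), and its last entry is divisible by $p$ by (F1). By (F2) the resulting form is $V_\fp g$, for an eigenform $g$ giving rise to $\rho$. The weight $k^\circ$ of $g$ is non-negative at $\fp$, so
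\[
k^\circ\le_{\Ha}k^\circ+\textstyle\sum_jk^\circ_jh_j=Vk^\circ\le_{\Ha}k .
\]
We may thus replace $f$ by a multiple of $g$. By (F3) this can happen only finitely often.

Put $h=w-1$ and $i=p-h$. Theorem~\ref{thm:lattice} for $f$ gives condition (a) of Proposition~\ref{prop:lift}, since $d(k)=s+h$.

Now take the form of weight $k''=(1^{r-1},2^{s+1},i+1)$ given by Lemma~\ref{lem:theta}, and twist it so that its second weight component is $l$ again. It is an eigenform killed by $U_\fp$, and its \'etale $\varphi$-module is $M(i)$, up to an unramified twist. The weight $k''$ is standard, has $r-1$ entries equal to one, and has sum of the same parity as $k$. Genericity is invariant under twisting. So Theorem~\ref{thm:lattice} applies, and gives
\[
\deg M(i)^{++}\le d(k'')=s+1+i .
\]
This is condition (b), and Proposition~\ref{prop:lift} provides the lift.
\end{proof}

This proves Theorems~\ref{thmA} and~\ref{thmB}. We finish with ordinary forms, for which no assumption on the weight is needed.

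\begin{corollary}\label{cor:ord}
Let $p$ be odd and totally ramified in $F\ne\Q$, and let $\rho$ be irreducible and generic. Suppose that $\rho$ arises from an eigenform $f$ of weight $(k,-\mathbf 1)$ which is divisible by no partial Hasse invariant, and that $U_\fp f=af$ on $q$-expansions with $a\ne0$. Then $\rho|_{G_K}$ has a crystalline lift of weight $(k,-\mathbf 1)$.
\end{corollary}

\begin{proof}
Write $k_e=2+m+pm'$ with $0\le m\le p-1$. Then $H_e^mf$ has weight $Vk^\circ-(2p-2)\be_e$, where
\[
k^\circ=k-m'h_1+\sum_{j=2}^e(2-k_{j-1})h_j .
\]
By Lemma~\ref{lem:cartier}, there is a form of weight $k^\circ$ with the $q$-expansion of $U_\fp f=af$. As $f$ is divisible by no $H_j$, the coefficients of the $h_j$ above are non-negative. So $k_j\le2$ for $j<e$, and $k_e\le p+1$.

By (F4) we have $k_1\le\dots\le k_e\le pk_1$, and $k\ne\mathbf 0$ because $f$ is cuspidal. Hence $k$ is standard, or $k=(2^{e-1},p+1)$, or $k=\mathbf 1$. The first case is Theorem~\ref{thm:main}. The second follows from Theorem~\ref{thm:vanish} and Proposition~\ref{prop:galois}. In the third, $\rho|_{G_K}$ is unramified by \cite{DW20}, and so has an unramified lift.
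\end{proof}

\begin{thebibliography}{BLGGT14}

\bibitem[And00]{And00} G. Anderson, \emph{An elementary approach to $L$-functions mod $p$}, J. Number Theory \textbf{80} (2000).

\bibitem[Bao26]{Bao26} C. Bao, \emph{Applications of patching the coherent cohomology of modular curves}, arXiv:2604.12830.

\bibitem[Bar20]{Bar20} R. Bartlett, \emph{On the irreducible components of some crystalline deformation rings}, Forum Math. Sigma \textbf{8} (2020).

\bibitem[BDJ10]{BDJ10} K. Buzzard, F. Diamond and F. Jarvis, \emph{On Serre's conjecture for mod $\ell$ Galois representations over totally real fields}, Duke Math. J. \textbf{155} (2010).

\bibitem[BLGGT14]{BLGGT14} T. Barnet-Lamb, T. Gee, D. Geraghty and R. Taylor, \emph{Potential automorphy and change of weight}, Ann. of Math. \textbf{179} (2014).

\bibitem[Dia22]{Dia22} F. Diamond, \emph{Compactifications of Iwahori-level Hilbert modular varieties}, arXiv:2211.06922.

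\bibitem[Dia23]{Dia23} F. Diamond, \emph{Geometric weight-shifting operators on Hilbert modular forms in characteristic $p$}, J. Inst. Math. Jussieu \textbf{22} (2023).

\bibitem[DK23]{DK23} F. Diamond and P. Kassaei, \emph{The cone of minimal weights for mod $p$ Hilbert modular forms}, Int. Math. Res. Not. (2023).

\bibitem[DS23]{DS23} F. Diamond and S. Sasaki, \emph{A Serre weight conjecture for geometric Hilbert modular forms in characteristic $p$}, J. Eur. Math. Soc. \textbf{25} (2023).

\bibitem[DS25]{DS25} F. Diamond and S. Sasaki, \emph{On Galois representations associated to mod $p$ Hilbert modular forms}, arXiv:2512.02570.

\bibitem[DW20]{DW20} M. Dimitrov and G. Wiese, \emph{Unramifiedness of Galois representations attached to weight one Hilbert modular eigenforms mod $p$}, J. Inst. Math. Jussieu \textbf{19} (2020).

\bibitem[Edi92]{Edi92} B. Edixhoven, \emph{The weight in Serre's conjectures on modular forms}, Invent. Math. \textbf{109} (1992).

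\bibitem[ERX17]{ERX17} M. Emerton, D. Reduzzi and L. Xiao, \emph{Unramifiedness of Galois representations arising from Hilbert modular surfaces}, Forum Math. Sigma \textbf{5} (2017).

\bibitem[Fuj83]{Fuj83} T. Fujita, \emph{Vanishing theorems for semipositive line bundles}, in: Algebraic Geometry (Tokyo/Kyoto, 1982), Lecture Notes in Math. \textbf{1016}, Springer, 1983.

\bibitem[GLS14]{GLS14} T. Gee, T. Liu and D. Savitt, \emph{The Buzzard--Diamond--Jarvis conjecture for unitary groups}, J. Amer. Math. Soc. \textbf{27} (2014).

\bibitem[GLS15]{GLS15} T. Gee, T. Liu and D. Savitt, \emph{The weight part of Serre's conjecture for $\mathrm{GL}(2)$}, Forum Math. Pi \textbf{3} (2015).

\bibitem[Joc82]{Joc82} N. Jochnowitz, \emph{A study of the local components of the Hecke algebra mod $l$}, Trans. Amer. Math. Soc. \textbf{270} (1982).

\bibitem[Kis06]{Kis06} M. Kisin, \emph{Crystalline representations and $F$-crystals}, in: Algebraic Geometry and Number Theory, Progr. Math. \textbf{253}, Birkh\"auser, 2006.

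\bibitem[KLS26]{KLS26} K. Kansal, B. Levin and D. Savitt, \emph{Towards mod $p$ local-global compatibility for partial weight one Hilbert modular forms}, arXiv:2612.24728.

\bibitem[Mic25]{Mic25} G. Micolet, \emph{A mod $p$ geometric Jacquet--Langlands relation for quaternionic Shimura varieties at ramified primes}, arXiv:2505.12488.

\bibitem[Nek18]{Nek18} J. Nekov\'a\v{r}, \emph{Eichler--Shimura relations and semisimplicity of \'etale cohomology of quaternionic Shimura varieties}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{51} (2018).

\bibitem[RX17]{RX17} D. Reduzzi and L. Xiao, \emph{Partial Hasse invariants on splitting models of Hilbert modular varieties}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{50} (2017).

\bibitem[RZ96]{RZ96} M. Rapoport and T. Zink, \emph{Period spaces for $p$-divisible groups}, Ann. of Math. Stud. \textbf{141}, Princeton University Press, 1996.

\bibitem[Wie14]{Wie14} G. Wiese, \emph{On Galois representations of weight one}, Doc. Math. \textbf{19} (2014).

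\bibitem[Wie22]{Wie22} H. Wiersema, \emph{Geometric modularity for algebraic and non-algebraic weights}, arXiv:2205.00946.

\bibitem[Yan25]{Yan25} S. Yang, \emph{On the geometric Serre weight conjecture for Hilbert modular forms}, arXiv:2501.13585.

\end{thebibliography}

\end{document}
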